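\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\bb}{\mathbf b}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Parabolic equations with arbitrary degeneracy]{Divergence form parabolic equations on the upper half space with an arbitrary degeneracy in the normal variable}
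\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t+\lambda c_0u-\mu(x_d)D_i(a_{ij}D_ju+F_i)=f$ on the upper half space with zero Dirichlet data. Dong, Phan, and Tran developed a $W^1_p$ theory for this problem when $\mu$ is comparable to $x_d^\alpha$, $0<\alpha<2$. We prove that the theory holds for every positive $\mu$ whose reciprocal is locally integrable in $(0,\infty)$, with constants independent of $\mu$. We also allow $c_0$ to be merely measurable, and every $a_{ij}$ other than $a_{dd}$ to be merely measurable in $(t,x_d)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting}
For $d\ge1$ and $T\in(-\infty,\infty]$, put $\Omega_T=(-\infty,T)\times\bR^d_+$ and write $x=(x',x_d)$. This paper concerns the problem
\begin{equation}\label{eq}
u_t+\lambda c_0u-\mu(x_d)D_i(a_{ij}D_ju+F_i)=f\quad\text{in }\Omega_T,\qquad u=0\quad\text{on }\{x_d=0\}.
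\end{equation}
Here $\lambda>0$, and $a=(a_{ij})$ and $c_0$ are real measurable functions of $(t,x)$ such that, for some $\nu\in(0,1)$,
\begin{equation}\label{ell}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j,\qquad |a_{ij}|\le\nu^{-1},\qquad \nu\le c_0\le\nu^{-1}.
\end{equation}
Dong, Phan, and Tran \cite[Theorem 2.3]{DPT} proved unique solvability and an $L_p$ estimate of $Du$ for $1<p<\infty$. They assume that $\mu$ is comparable to $x_d^\alpha$ with $\alpha\in(0,2)$, and that all $a_{ij}$ and $c_0$ have small mean oscillation in $(t,x')$.

We show that the hypothesis on $\mu$ can be dropped. We ask only for what is needed to write down the weak formulation:
\begin{equation}\label{mu}
0<\mu<\infty,\qquad m:=1/\mu\in L_{1,\mathrm{loc}}((0,\infty)).
\end{equation}
Thus $\mu$ may be any real power of $x_d$, or $e^{-1/x_d}$, or $e^{x_d}$. It may vanish or blow up at interior points, and $m$ need not be doubling. The constants in our estimate do not depend on $\mu$.

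\subsection{Related literature}
The nondivergence counterpart of \cite{DPT} is \cite{DPT2}. Dong and Ryu \cite{DR} treated the borderline case $\mu=x_d^2$, with lower-order terms and a family of power weights. Metafune, Negro, and Spina \cite{MNS1,MNS2} studied model operators with power degeneracy, by Fourier multipliers built from one-dimensional Schr\"odinger operators. Section \ref{s4} follows that strategy.

Beyond powers, Fang and Phan \cite{FP1,FP2} considered $\beta(x)u_t-\Div(aDu)=\Div F$. Their $\beta$ may depend on all spatial variables, but $1/\beta$ must be a Muckenhoupt weight and $\beta$ must have small weighted mean oscillation. Kim and Ryu \cite{KR} treated elliptic equations with a factor whose logarithm is Lipschitz. We know of no earlier result for \eqref{eq} that is free of structural conditions on $\mu$. For nondegenerate equations with partially BMO coefficients, see \cite{DK1,DK2}.

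\subsection{Ideas of the proof}
The proof in \cite{DPT} uses mean oscillation estimates on a space of homogeneous type. Under \eqref{mu} the natural cylinders do not form such a space, and we argue differently. The model equation is solved through a monotonicity property of its one-dimensional Green function, which holds for every $m$. We then localize in space and in frequency, and freeze the coefficients in each piece. The resulting error operators are bounded in weighted $L_2$ spaces and small in the unweighted one, so they are small in the weighted spaces by interpolation. Extrapolation gives all $p$.

Several tools are borrowed. The length $\rho_\tau$ below is the critical radius of Otelbaev, Fefferman--Phong, and Shen \cite{Sh} for the potential $m/\tau$; see \cite{CZ} for arbitrary potentials on the line. Lemma \ref{comm} is a Carleson measure estimate of Coifman--Meyer type. Section \ref{s6} uses Kato's inequality \cite{Ka}, Agmon's device of adding a variable, and the anisotropic scaling argument from the theory of partially BMO coefficients (cf.\ \cite{DK1}).

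\subsection*{Organization of the paper}
Section \ref{s2} states the results and Section \ref{s3} collects tools. Sections \ref{s4}--\ref{s6} prove a weighted $L_2$ estimate for increasingly general coefficients. Section \ref{s7} completes the proof.

\section{Weak solutions and main results}\label{s2}
\subsection{Functional spaces and definition of weak solutions}
For an interval $I\subset\bR_+$ let $m(I)=\int_Im$ and $\theta(I)=|I|\,m(I)$. This is the time scale of the equation on $I$. With $I_r(s)=(s-r,s+r)$, define
\[
\rho_\tau(s)=\max\{r\le s/2:\ \theta(I_r(s))\le\tau\},\qquad s,\tau>0,
\]
and write $\rho=\rho_{1/\lambda}(x_d)$.

A \emph{box} is a product $J\times Q'\times I$ of a time interval, a cube in $\bR^{d-1}$, and an interval in $\bR_+$. When $d=1$, all references to $x'$ are omitted. For a weight $\omega$ on $\bR^{d+1}_+$ set
\[
[\omega]_{A_p}=\sup_{\text{boxes }B}\Big(\fint_B\omega\Big)\Big(\fint_B\omega^{-1/(p-1)}\Big)^{p-1}.
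\]
This is finite for $\omega=x_d^\gamma$ with $-1<\gamma<p-1$, and for products of Muckenhoupt weights in $t$, $x'$, and $x_d$. Let $W^1_p(\Omega_T,\omega)$ be the space of functions $u$ with $Du,\,u/\rho\in L_p(\Omega_T,\omega)$. Since $\rho\le x_d/2$, cutting off and mollifying shows that restrictions of functions in $C_0^\infty(\bR^{d+1}_+)$ are dense in it. So this space encodes the boundary condition.

\begin{definition}
A function $u\in W^1_p(\Omega_T,\omega)$ is a weak solution of \eqref{eq} if
\[
\int_{\Omega_T}m(-u\varphi_t+\lambda c_0u\varphi)+(a_{ij}D_ju+F_i)D_i\varphi=\int_{\Omega_T}mf\varphi\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T).
\]
\end{definition}

\subsection{Partial mean oscillations of coefficients}
Define
\begin{align*}
\osc(b;\tau,r,I)&=\sup\fint_{J\times Q'\times I}\Big|b-\fint_{J\times Q'}b\,dt\,dx'\Big|,\\
\osc'(b;\tau,r,I)&=\sup\fint_{J\times Q'\times I}\Big|b-\fint_{Q'}b\,dx'\Big|,
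\end{align*}
where $J\subset(-\infty,T)$ has length $\tau$ and $Q'$ has side $r$.

\begin{assumption}[$\tau_0,\delta$]\label{A}
For every interval $I=(s_0,s_1)$ with $s_0\ge\delta s_1>0$ and $\theta(I)\le\tau_0$,
\[
\osc(a_{dd};\theta(I),|I|,I)+\osc'(a;\theta(I),|I|,I)\le\delta.
\]
\end{assumption}

If $a=a(t,x_d)$ and $a_{dd}=a_{dd}(x_d)$, this holds with $\tau_0=\infty$ for every $\mu$ and $\delta$.

\subsection{Main results}
\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and $[\omega]_{A_p}\le K$. There are $\delta>0$ and $N$, depending only on $d,\nu,p,K$, with the following property. Suppose that \eqref{ell}, \eqref{mu}, and Assumption \ref{A} $(\tau_0,\delta)$ hold, and that $\lambda>0$ satisfies $\lambda\ge(\nu\tau_0)^{-1}$. If $F$ and $\rho f/\mu$ belong to $L_p(\Omega_T,\omega)$, then \eqref{eq} has a unique weak solution $u\in W^1_p(\Omega_T,\omega)$, and
\begin{equation}\label{est}
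\|Du\|_{L_p(\Omega_T,\omega)}+\|u/\rho\|_{L_p(\Omega_T,\omega)}\le N\big(\|F\|_{L_p(\Omega_T,\omega)}+\|\rho f/\mu\|_{L_p(\Omega_T,\omega)}\big).
\end{equation}
\end{theorem}

If $\mu$ is comparable to $x_d^\alpha$, then $\theta(I_r(s))\sim r^2s^{-\alpha}$ for $r\le s/2$. Hence $\rho\sim\min\{x_d,\lambda^{-1/2}x_d^{\alpha/2}\}$, which gives the following.

\begin{corollary}\label{cor}
In Theorem \ref{main}, suppose that $\nu\le\mu/x_d^\alpha\le\nu^{-1}$ for some $\alpha\in\bR$, and let $f=f_1+f_2$. Then, with norms in $L_p(\Omega_T,\omega)$ and $N$ depending also on $\alpha$,
\[
\|Du\|+\|u/x_d\|+\sqrt\lambda\|x_d^{-\alpha/2}u\|\le N\big(\|F\|+\|x_d^{1-\alpha}f_1\|+\lambda^{-1/2}\|x_d^{-\alpha/2}f_2\|\big).
\]
\end{corollary}

\begin{remark}
The case $\alpha\in(0,2)$, $\omega=1$ contains \cite[Theorem 2.3]{DPT}. Indeed, for $I$ as in Assumption \ref{A} we have $\theta(I)\sim|I|^2s_1^{-\alpha}$, with constants depending on $\delta,\nu,\alpha$. The corresponding boxes therefore lie in cylinders $Q_R^+$ of \cite{DPT} of comparable measure, centered at height $s_1$, with $R^{2-\alpha}\sim\theta(I)$. So the assumption of \cite{DPT} with parameters $(\rho_0,\delta/C)$ implies Assumption \ref{A} $(\rho_0^{2-\alpha}/C,\delta)$, where $C=C(d,\nu,\alpha,\delta)$.
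\end{remark}

\begin{remark}
The condition on $a_{dd}$ cannot be deleted. Even for $d=1$ and $\mu=1$, Dong and Li \cite{DL} show that for each $p\ne2$ the gradient estimate fails for some measurable elliptic $a(t,x)$. We do not treat the alternative class in which $a_{dd}$ is measurable in $t$ and has small oscillation in $x$. Unlike \cite{DPT}, we use that the equation is scalar and real, and we make no claim for systems. Our weights are defined through boxes, so we do not recover all the weights of \cite[Theorem 2.4]{DPT}.
\end{remark}

\section{Preliminary analysis and $L_2$-solutions}\label{s3}
Until Section \ref{s7} we take $T=\infty$, $\lambda=c_0=1$, and $f=0$, and we write $\Omega=\Omega_\infty$. Functions may be complex valued. We write $\|\cdot\|$ and $\|\cdot\|_\omega$ for the norms of $L_2$ and $L_2(\omega)$. In Sections \ref{s3}--\ref{s6}, weights satisfy $[\omega]_{A_2}\le K$ and are bounded above and away from zero, so all weighted norms are finite. Constants $N$ depend only on $d,\nu,K$. Constants $C$ may also depend on auxiliary parameters, but never on $m$.

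\subsection{$L_2$-solutions and geometry}
Let $\cV$ consist of the functions with $Du,\sqrt m\,u\in L_2(\Omega)$ and zero trace on $\{x_d=0\}$. By Hardy's inequality, $C_0^\infty(\Omega)$ is dense in $\cV$. Put
\[
\cL_a=m(\partial_t+1)-\Div(aD\,\cdot\,).
\]
By Lions' theorem, for each right-hand side in $\cV^*$ the equation has a unique solution in $\cV$, the \emph{energy solution}. If $\cL_au=\Div F$, we write $Du=\cT_aF$. Then $\|\cT_aF\|\le\nu^{-1}\|F\|$, and the flux $G=aDu+F$ satisfies $m(u_t+u)=\Div G$.

Let $(\sigma,\xi)$ be the variables dual to $(t,x')$. Set $z=1+i\sigma$, $\nabla_\xi v=(i\xi v,D_dv)$, and $\Div_\xi H=i\xi\cdot H'+D_dH_d$. For $a$ independent of $x'$, let
\[
\cL_{a,\xi}=m(\partial_t+1)-\Div_\xi a\nabla_\xi,\qquad \sT_a(\xi)=\nabla_\xi\cL_{a,\xi}^{-1}\Div_\xi .
\]
We have $\partial_{\xi_l}\nabla_\xi=E\nabla_\xi$, where $Ew=e_l(\xi\cdot w')/|\xi|^2$. Hence
\begin{equation}\label{dxi}
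\partial_{\xi_l}\sT_a=E\sT_a+\sT_aE^\top+\sT_a(E^\top a+aE)\sT_a .
\end{equation}

The definition of $\rho_\tau$ gives
\begin{equation}\label{rho}
|\rho_\tau(s)-\rho_\tau(s')|\le|s-s'|,\qquad \rho_\tau\le\rho_{A\tau}\le A\rho_\tau\quad(A\ge1).
\end{equation}
Moreover $\rho_\tau(s)\to0$ as $\tau\to0$. The interval $I^\tau(s):=I_{\rho_\tau(s)}(s)$ satisfies $\theta(I^\tau(s))=\tau$ unless $\rho_\tau(s)=s/2$.

Comparing averages along chains of overlapping boxes, we get
\begin{equation}\label{chain}
\osc(b;\tau',r',I')\le C(A)\osc(b;\tau,r,I)
\end{equation}
whenever $\tau'/\tau,\,r'/r\in[1/A,A]$, $I'\subset I$, and $|I|\le A|I'|$. The same holds for $\osc'$.

\begin{lemma}\label{ode}
Suppose that $v(0)=0$ and $zmv=\Div_\xi G$ on $\bR_+$. Let $g=|\nabla_\xi v|+|G|$ and $r=r(s)=\min\{\rho_{1/|z|}(s),1/|\xi|\}$. Then
\[
\frac{|v(s)|}{r}+|G_d(s)|\le\frac Nr\int_{I_{2r}(s)}g .
\]
\end{lemma}
\begin{proof}
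We claim that $\sup_{I_{2r}}|v|\le N\int_{I_{2r}}g$. The oscillation of $v$ obeys this bound, so it suffices to bound one value or one average of $v$. If $r=s/2$, use $v(0)=0$. If $r=1/|\xi|$, use $|v|\le rg$. Otherwise $|z|m(I_r)=1/(2r)$. Test the equation with a cutoff $\chi$ equal to $1$ on $I_r$ and supported in $I_{3r/2}$. This gives $|z||\int m\chi v|\le Nr^{-1}\int_{I_{2r}}g$, while $|z|\int m\chi\ge1/(2r)$. The claim follows.

Finally, $D_dG_d=zmv-i\xi\cdot G'$. So $|G_d(s)|\le\fint_{I_r}g+|z|m(I_r)\sup_{I_r}|v|+|\xi|\int_{I_r}g$, and $|z|m(I_r)\le1/(2r)$.
\end{proof}

\subsection{Tools from harmonic analysis}
Fix an even $\Phi\in C_0^\infty(\bR)$ with $1_{[-1,1]}\le\Phi\le1_{[-2,2]}$. Let $\Psi_n=\Phi(2^{-n}D_t)$ and $\Phi_j=\Phi(2^{-j}|D_{x'}|)$ be the corresponding Fourier multipliers. Put $\psi_0=\Psi_0$, $\psi_n=\Psi_n-\Psi_{n-1}$ for $n\ge1$, and $\phi_j=\Phi_j-\Phi_{j-1}$ for $j\in\bZ$. We use the following standard facts.

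\begin{enumerate}
\item[(W1)] Almost every slice of an $A_p$ weight, in any of the variables $t,x',x_d$, is an $A_p$ weight with the same bound. So the one-parameter maximal operators $M$ are bounded on $L_p(\omega)$. So are the Hardy operator in $x_d$ and its adjoint.
\item[(W2)] On each hyperplane $\{x_d=s\}$, $\|g\|_\omega^2\sim\sum_n\|\psi_ng\|_\omega^2\sim\sum_j\|\phi_jg\|_\omega^2$; see \cite{Ku}.
\item[(W3)] By the reverse H\"older inequality, $\omega_*=\omega^{1+\epsilon}$ satisfies $[\omega_*]_{A_2}\le N$ for some $\epsilon=\epsilon(d,K)>0$. Suppose that a linear map $L_2\to\ell_2(L_2)$ has norm at most $N$ for the weight $\omega_*$, and at most $\ep$ without weight. By Stein--Weiss interpolation, its norm for $\omega$ is at most $N\ep^{\epsilon/(1+\epsilon)}$.
\item[(W4)] There is $K'=K'(d,p,K)$ such that an inequality $\|g_1\|_\omega\le N\|g_2\|_\omega$, valid for all $[\omega]_{A_2}\le K'$, implies $\|g_1\|_{L_p(\omega)}\le N'\|g_2\|_{L_p(\omega)}$ for all $[\omega]_{A_p}\le K$. This is Rubio de Francia's theorem for the basis of boxes; see \cite[Chapter 3]{CMP} and the form given in \cite[Theorem 2.5]{DK2}.
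\end{enumerate}
In (W4) it suffices to check weights bounded above and away from zero when $g_2\in L_2$. Indeed, truncating $\omega$ changes $[\omega]_{A_2}$ by at most an absolute factor.

In the next two lemmas, $\phi_j$ denotes the Littlewood--Paley pieces on $\bR^\ell$.

\begin{lemma}\label{mult}
Let $\omega$ be a weight on $\bR^\ell\times Y$ that is uniformly $A_2$ in the first variable. Suppose that for $i\le2\ell+2$ and a.e.\ $y$, the $i$-th derivatives of an operator-valued symbol $\sT(\xi)$ have norm at most $N|\xi|^{-i}$ on $L_2(Y,\omega(y,\cdot))$. Then $\|\sT(D)g\|_\omega\le N\|g\|_\omega$.
\end{lemma}
\begin{proof}
Write $\phi_j\sT(D)g(y)=\int\mathsf K_j(y_1)\phi_jg(y-y_1)\,dy_1$. On each of the spaces above, $\mathsf K_j(y_1)$ has norm at most $N2^{j\ell}(1+2^j|y_1|)^{-2\ell-2}$. Since $\phi_jg$ is band-limited, $|\phi_jg(y-y_1)|\le N(1+2^j|y_1|)^{\ell+1}M\phi_jg(y)$. Thus $\|\phi_j\sT(D)g\|_\omega\le N\|\phi_jg\|_\omega$, and (W2) finishes the proof.
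\end{proof}

\begin{lemma}\label{comm}
Let $b$ be a scalar or matrix function on $\bR^\ell$ with $|b|\le N$, and let
\[
o_j(y)=\int 2^{j\ell}(1+2^j|y-y_1|)^{-\ell-1}|b(y_1)-b(y)|\,dy_1 .
\]
Then $\sum_j\int|[\phi_j,b]g|^2o_j^{-1/4}\,dy\le N\|g\|^2$, with $0/0=0$. For $\ell=1$ the same holds for the family $(\psi_n)_{n\ge0}$.
\end{lemma}
\begin{proof}
The term with $\psi_0$ is bounded by the Cauchy--Schwarz inequality. Since $o_j\le N$, summing over dyadic $\ep$ reduces the lemma to
\begin{equation}\label{good}
\sum_j\int_{\{o_j\le\ep\}}|[\phi_j,b]g|^2\le N\ep^{1/3}\|g\|^2 .
\end{equation}
Call a dyadic cube $Q$ of side $2^{-j}$ \emph{good} if it contains a point $y$ with $o_j(y)\le\ep$. Write $\phi_Q=\phi_j$ and $b_Q=\fint_Qb$. At any such $y$,
\begin{equation}\label{gd}
|b(y)-b_Q|+\int2^{j\ell}(1+2^j|y-y_1|)^{-\ell-1}|b(y_1)-b_Q|\,dy_1\le N\ep .
\end{equation}
So the left side of \eqref{good} is at most $2\|\cS\|^2+N\ep^2\|g\|^2$, where
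\[
\cS^2=\sum_{Q\text{ good}}1_Q\fint_Q|\phi_Q((b-b_Q)g)|^2 .
\]
The area function $\mathcal Ag=(\sum_Q1_Q\fint_Q|\phi_Qg|^2)^{1/2}$ is bounded on $L_q$ for $1<q<\infty$. In particular $\cS\in L_2$.

Let $\cS_{Q_1}$ be defined like $\cS$, using only cubes $Q\subset Q_1$. Suppose that $Q_1$ is good, and put $b_1=b-b_{Q_1}$. Split $b-b_Q=b_11_{3Q_1}+b_11_{(3Q_1)^c}+(b_{Q_1}-b_Q)$. Let $M_{3/2}g=(M|g|^{3/2})^{2/3}$. By H\"older's inequality and \eqref{gd}, the three contributions to $\fint_{Q_1}\cS_{Q_1}$ are bounded as follows.
\begin{itemize}
\item The first is at most $N(\fint_{3Q_1}|b_1g|^{6/5})^{5/6}\le N\ep^{1/6}\inf_{Q_1}M_{3/2}g$.
\item For the second, $|\phi_Q(b_1g1_{(3Q_1)^c})|\le N(|Q|/|Q_1|)^{1/\ell}\ep^{1/3}\inf_{Q_1}M_{3/2}g$ on $Q$. This is summable over the scales.
\item The third is at most $\fint_{Q_1}M(b_11_{Q_1})\mathcal Ag\le N\ep^{1/3}\inf_{Q_1}M_{3/2}\mathcal Ag$.
\end{itemize}
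On any dyadic cube $Q_0$, the function $\cS$ differs from a constant by at most $\cS_{Q_0}$. Decompose $\cS_{Q_0}$ over the maximal good subcubes of $Q_0$. We find that the dyadic sharp function of $\cS$ is at most $N\ep^{1/6}M(M_{3/2}g+M_{3/2}\mathcal Ag)$. The Fefferman--Stein theorem gives $\|\cS\|\le N\ep^{1/6}\|g\|$, and \eqref{good} follows.
\end{proof}

\section{Equations with coefficients depending only on the $x_d$-variable}\label{s4}
For a scalar function $b$ with $\nu\le b\le\nu^{-1}$, we write $\bb=\operatorname{diag}(1,\dots,1,b)$. In this section $b=b(x_d)$.

\begin{lemma}\label{oned}
Let $k\ge0$ and $V=zm+k^2$. Let $v$ be the finite energy solution of $Vv-(bv')'=F_1'+kF_0$ on $\bR_+$ with $v(0)=0$. Then $\|v'\|_\omega+k\|v\|_\omega\le N(\|F_0\|_\omega+\|F_1\|_\omega)$ for weights $\omega$ on $\bR_+$.
\end{lemma}
\begin{proof}
The Lax--Milgram lemma on $(0,1)$ and on $(1,\infty)$ gives nontrivial solutions $v_\pm$ of the homogeneous equation such that $v_-(0)=0$, $v_-$ has finite energy near $0$, and $v_+$ has finite energy near $\infty$. With $U_\pm=bv_\pm'$,
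\begin{equation}\label{flux}
U_-\overline{v_-}(s)=\int_0^s(b|v_-'|^2+V|v_-|^2),\qquad -U_+\overline{v_+}(s)=\int_s^\infty(b|v_+'|^2+V|v_+|^2).
\end{equation}
These two numbers, and the values of $V$, lie in the sector spanned by $1$ and $z$. Its opening is less than $\pi/2$, so $\re(w_1\overline{w_2})\ge0$ for any two of its elements. Hence
\[
(|v_-|^2)'=2b^{-1}\re(U_-\overline{v_-})\ge0,\qquad(|U_-|^2)'=2\re(Vv_-\overline{U_-})\ge0,
\]
and the opposite signs hold for $v_+$. So with $B_\pm=(|U_\pm|^2+k^2|v_\pm|^2)^{1/2}$, the function $B_-$ is nondecreasing and $B_+$ is nonincreasing.

The numbers $w_\pm=\mp U_\pm/v_\pm$ lie in the same sector, so $|w_-+w_+|^2\ge2|w_-w_+|$. Normalize the Wronskian $v_-v_+(w_-+w_+)$ to be $1$. Then $|U_-v_-||U_+v_+|\le1/2$, and \eqref{flux} gives
\begin{equation}\label{muck}
\int_0^sB_-^2\int_s^\infty B_+^2\le N\qquad\text{for all }s>0 .
\end{equation}

We may assume that $F=(F_0,F_1)$ has compact support. Variation of constants gives
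\[
v(s)=v_+(s)\int_0^s(kF_0v_--F_1v_-')+v_-(s)\int_s^\infty(kF_0v_+-F_1v_+').
\]
The same formula, with $U_\pm(s)$ in front of the integrals, gives $bv'+F_1$. Therefore $|bv'+F_1|+k|v|\le N\mathcal K|F|$, where $\mathcal K$ has kernel $B_-(\min\{s,s'\})B_+(\max\{s,s'\})$. By \eqref{muck} and Muckenhoupt's criterion for Hardy's inequality \cite{Mu}, $\mathcal K$ is bounded on $L_2$.

By monotonicity, the kernel equals $\int1_I(s)1_I(s')\,d\pi(I)$. Here $\pi$ is the positive measure $dB_-(s_0)\otimes(-dB_+(s_1))$ on intervals $I=(s_0,s_1)$, and $dB_-$ has mass $B_-(0+)$ at $0$. Testing $\mathcal K$ on $1_{I_0}$ gives the Carleson condition $\int_{I\subset I_0}|I|^2d\pi\le N|I_0|$. So for $g_1,g_2\ge0$,
\[
\int g_2\,\mathcal Kg_1=\int\Big(\fint_Ig_1\Big)\Big(\fint_Ig_2\Big)|I|^2d\pi\le N\int Mg_1\,Mg_2\le N\|g_1\|_\omega\|g_2\|_{1/\omega}.\qedhere
\]
\end{proof}

\begin{proposition}\label{model}
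We have $\|\cT_\bb F\|_\omega\le N\|F\|_\omega$. Each $\sT_\bb(\xi)$ satisfies the same bound for weights on $\bR\times\bR_+$.
\end{proposition}
\begin{proof}
Let $\sT=\nabla_\xi(zm-\Div_\xi\bb\nabla_\xi)^{-1}\Div_\xi$. Lemma \ref{oned} with $k=|\xi|$ bounds $\sT$ on weighted spaces over $\bR_+$. The resolvent identity gives $z\partial_z\sT=-\sT-\sT\bb\sT$. Iterating this, we may apply Lemma \ref{mult} in $t$, which bounds $\sT_\bb(\xi)$. By \eqref{dxi}, we may then apply Lemma \ref{mult} in $x'$.
\end{proof}

\section{Equations with one variable coefficient}\label{s5}
Now $b$ depends on all variables. We first use a hypothesis adapted to $\rho_\tau$.

\begin{proposition}\label{core}
There is $\delta_1=\delta_1(d,\nu,K)>0$ such that $\|\cT_\bb F\|_\omega\le N\|F\|_\omega$ provided that
\[
\osc(b;\tau,\rho_\tau(s),I^\tau(s))\le\delta_1\qquad\text{for all }s>0,\ \tau\le1 .
\]
\end{proposition}
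\begin{proof}
We choose parameters $L\ge1$, then $A=A(L)\ge4$, and then $\delta_1$. Constants $C$ may depend on $L$ and, in Step 3, on $A$. Fix $\zeta\in C_0^\infty((-1,1))$ with $\sum_{l\in\bZ}\zeta^2(\cdot-l)=1$, and write $r_n=\rho_{2^{-n}}$.

\smallskip\noindent\textbf{Step 1: localization.}
We use indices $\iota$ of two types. Each carries integers $n\ge0$ and $j$, a cutoff $\zeta_\iota(x_d)$, an operator $\Delta_\iota$, and a function $\kappa_\iota(x_d)$. We let $W_\iota$ be the interval on which the argument of $\zeta$ lies in $[-1,1]$.

\emph{Type T.} For $n\ge0$ and $l\in\bZ$, let $\zeta_\iota(s)=\zeta(L^{-1}\int_1^sr_n^{-1}-l)$. Let $j$ be the least integer with $2^j\min_{W_\iota}r_n\ge3L$. Put $\Delta_\iota=\psi_n$ and $\kappa_\iota=1/r_n$. By \eqref{rho}, $r_n$ varies by a factor of at most $e^{2L}$ on $W_\iota$.

\emph{Type S} (absent if $d=1$). Take $j,l\in\bZ$ such that $s_\iota=L2^{-j}l$ is positive and $r_0(s_\iota)\ge2L2^{-j}$. Let $\zeta_\iota(s)=\zeta(2^js/L-l)$, and let $n$ be the largest integer with $r_n(s_\iota)\ge2L2^{-j}$. Put $\Delta_\iota=\phi_j$ and $\kappa_\iota=2^j$. By \eqref{rho}, $L\le2^jr_n\le5L$ on $W_\iota$.

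In both cases $|\zeta_\iota'|\le N\kappa_\iota/L$. On $W=W_\iota$, the numbers $r_n$, $2^{-j}$, $1/\kappa_\iota$, and $|W|$ are comparable with constant $C$. So $W$ is covered by $C$ intervals $I^{2^{-n}}(s)$ with $s\in W$. This gives
\begin{equation}\label{W}
2^n\theta(W)\le C,\qquad\osc(b;2^{-n},2^{-j},W)\le C\delta_1 .
\end{equation}
The first inequality and the one-dimensional Sobolev inequality yield
\begin{equation}\label{mass}
2^n\int_Wm|v|^2\le C\int_W(|D_dv|^2+\kappa_\iota^2|v|^2).
\end{equation}

Set $\vartheta_\iota=\Psi_{n+1}\Phi_{j+1}\Delta_\iota$. We claim that, with $N$ independent of $L$,
\begin{equation}\label{frame}
\sum_\iota\|1_{W_\iota}\vartheta_\iota g\|_\omega^2\le N\|g\|_\omega^2,\qquad\|g\|_\omega^2\le N\sum_\iota\|\zeta_\iota\vartheta_\iota g\|_\omega^2 .
\end{equation}
Fix $x_d=s$. Among the indices with $s\in W_\iota$, each operator $\Delta_\iota$ occurs at most three times. So (W2) gives the first inequality.

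For the second, start from $\|g\|_\omega^2\le N\sum_{n',j'}\|\psi_{n'}\phi_{j'}g\|_\omega^2$. If $2^{j'}r_{n'}(s)\ge3L$, then every $l$ with $\zeta(2^{j'}s/L-l)\ne0$ defines an index of type S with $j=j'$ and $n\ge n'$. For this index $\psi_{n'}\phi_{j'}=\psi_{n'}\vartheta_\iota$. If $2^{j'}r_{n'}(s)<3L$, then every index of type T with $n=n'$ and $s\in W_\iota$ has $j>j'$. For this index $\psi_{n'}\phi_{j'}=\phi_{j'}\vartheta_\iota$. Now use $\sum_l\zeta^2(\cdot-l)=1$, and sum in $n'$ or $j'$ respectively by (W2).

Take a real Schwartz function $\eta$ on $\bR^d$ with $\|\eta\|=1$ and spectrum in the unit ball. By Poisson summation, $\sum_{\beta\in\bZ^d}\eta^2(\cdot-\beta)=1$. Define
\[
\eta_{\iota\beta}=\eta\big(A^{-1}(2^nt,2^jx')-\beta\big),\qquad\chi_{\iota\beta}=\eta_{\iota\beta}\zeta_\iota,\qquad\Theta_{\iota\beta}=\chi_{\iota\beta}\vartheta_\iota .
\]
By \eqref{frame}, $\sum\|\Theta_{\iota\beta}g\|_\omega^2\sim\|g\|_\omega^2$. Let $P_{\iota\beta}$ be the product of a time interval of length $2^{-n}$ and a cube of side $2^{-j}$, centered at the point where the argument of $\eta$ vanishes. Let $\tilde b_{\iota\beta}(x_d)$ be the average of $b$ over $P_{\iota\beta}$. We often drop the subscripts.

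The spectra in $(t,x')$ of $\vartheta_\iota g$ and $\Theta_{\iota\beta}g$ lie in the set $\Xi_\iota$ defined by $|z|\le2^{n+3}$, $|\xi|\le2^{j+3}$, and
\[
|z|\ge2^{n-2}\ \text{ (type T)},\qquad|\xi|\ge2^{j-2}\ \text{ (type S)}.
\]
On $\Xi_\iota$, the radius $r$ of Lemma \ref{ode} satisfies $\kappa_\iota\le N/r$ on $\bR_+$ and $r\ge|W|/C$ on $W$. Suppose that $H$ has spectrum in $\Xi_\iota$ and $\cL_{\tilde\bb}^*\varphi=\Div H$. Then Lemma \ref{ode} and Plancherel's theorem give
\begin{equation}\label{adj}
\|D\varphi\|+\|\kappa_\iota\varphi\|\le N\|H\|,\qquad\sup_{s\in W}\|(\tilde bD_d\varphi+H_d)(\cdot,s)\|\le C|W|^{-1/2}\|H\| .
\end{equation}

Let $\cL_\bb u=\Div F$, $G=\bb Du+F$, and $\cU=(D_{x'}u,G_d)$. Define $R_{\iota\beta}H=\tilde\bb\,\cT_{\tilde\bb}H+H_de_d$. By Proposition \ref{model}, these operators are uniformly bounded for the weights $\omega$ and $\omega_*$. We have
\begin{equation}\label{dec}
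\Theta\,\cU=\underbrace{\Theta\,\cU-R\Theta(G-\tilde\bb Du)}_{\cE_1}+\underbrace{R\Theta\big((b-\tilde b)D_du\,e_d\big)}_{\cE_2}+R\Theta F .
\end{equation}

\smallskip\noindent\textbf{Step 2: the localization error.}
The pair $(u,G)$ is determined by $H=G-Du$, through $\cL_{\mathrm{Id}}u=\Div H$. So $\cE_1$ is a linear function of $H$, defined for every $H\in L_2$. By Proposition \ref{model} and \eqref{frame}, its norm from $L_2(\omega_*)$ to $\ell_2(L_2(\omega_*))$ is at most $N$. We show that its unweighted norm is at most $N/L$.

Let $\cL_{\tilde\bb}w=\Div\Theta(G-\tilde\bb Du)$ and $v=\Theta u-w$. Then $|\cE_1|\le N(|Dv|+|D\chi\,\vartheta u|)$ and
\[
\cL_{\tilde\bb}v=-\Div(\tilde\bb D\chi\,\vartheta u)-D\chi\cdot\vartheta G+m\chi_t\vartheta u .
\]
Pair this with the solution of $\cL_{\tilde\bb}^*\varphi=-\Div Dv$. By \eqref{adj} and \eqref{mass},
\[
\|Dv\|\le N\|D\chi\,\vartheta u\|+N\|\kappa_\iota^{-1}D\chi\cdot\vartheta G\|+C2^{-n/2}\|\sqrt m\,\chi_t\vartheta u\| .
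\]
For large $A$, we have $\sum_\beta|D\chi|^2\le NL^{-2}\kappa_\iota^21_W$ and $\sum_\beta|\chi_t|^2\le N4^nA^{-2}1_W$. Use \eqref{mass} once more and increase $A$. This gives
\[
\sum_{\iota,\beta}\|\cE_1\|^2\le NL^{-2}\sum_\iota\int_{\{x_d\in W_\iota\}}\big(\kappa_\iota^2|\vartheta_\iota u|^2+|\vartheta_\iota Du|^2+|\vartheta_\iota G|^2\big)\le NL^{-2}\|H\|^2 .
\]
In the last step we used Plancherel's theorem, the bound $\kappa_\iota\le N/r$, and Lemma \ref{ode}.

\smallskip\noindent\textbf{Step 3: the freezing error.}
Regard $\cE_2$ as a linear function of $g=D_du$. Its norm for the weight $\omega_*$ is at most $N$. We show that its unweighted norm tends to $0$ with $\delta_1$, for fixed $L$ and $A$.

Let $q$ be supported in $\{x_d\in W\}$ with spectrum in $\Xi_\iota$. By duality, the second inequality in \eqref{adj} gives $\|R(qe_d)\|\le C|W|^{-1/2}\int_W\|q(\cdot,s)\|\,ds$. Put
\[
\varpi=\big(1+|A^{-1}(2^nt,2^jx')-\beta|\big)^{-d-1}1_W(x_d).
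\]
Since $\eta$ and the kernel of $\Psi_{n+1}\Phi_{j+1}$ decay rapidly, Minkowski's inequality gives
\[
\|\cE_2\|^2\le C\Big(\int\varpi\Big)^{-1}\Big(\int|\Delta_\iota((b-\tilde b)g)|\,\varpi\Big)^2 .
\]
Now $\Delta_\iota((b-\tilde b)g)=[\Delta_\iota,b]g+(b-\tilde b)\Delta_\iota g$. Let $o$ be the function of Lemma \ref{comm} attached to $\Delta_\iota$, the other variables being parameters. By the Cauchy--Schwarz inequality,
\[
\|\cE_2\|^2\le C\,\frac{\int(o^{1/4}+|b-\tilde b|^2)\varpi}{\int\varpi}\int\big(|[\Delta_\iota,b]g|^2o^{-1/4}+|\Delta_\iota g|^2\big)\varpi .
\]
The quotient tends to $0$ with $\delta_1$, uniformly in $\iota$ and $\beta$. Indeed, by \eqref{W} and \eqref{chain}, the mean of $|b-\tilde b|$ over $(BP_{\iota\beta})\times W$ is at most $C(B)\delta_1$ for each dilation factor $B$. The tails of $\varpi$ and of the kernel defining $o$ are negligible because $b$ is bounded. Finally, $\sum_\beta\varpi\le N1_W$. So by Lemma \ref{comm}, the last integrals sum to at most $N\|g\|^2$.

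\smallskip\noindent\textbf{Step 4: conclusion.}
By (W3), the norms of $\cE_1$ and $\cE_2$ for the weight $\omega$ are as small as we wish, once $L$, $A$, and $\delta_1$ are chosen in this order. Since $|Du|\le N(|\cU|+|F|)$, \eqref{frame} and \eqref{dec} give $\|Du\|_\omega\le\frac12\|Du\|_\omega+N\|F\|_\omega$.
\end{proof}

We now pass to the intervals that appear in Assumption \ref{A}.

\begin{proposition}\label{diag}
There is $\delta_2=\delta_2(d,\nu,K)>0$ with the following property. Let $\cL_\bb u=\Div F$, and suppose that $u=0$ for $x_d>B$, where $B\le\infty$. Assume that $\osc(b;\theta(I),|I|,I)\le\delta_2$ for all $I=(s_0,s_1)$ with $s_0\ge\delta_2s_1$, $s_1\le B/\delta_2$, and $\theta(I)\le1$. Then $\|Du\|_\omega\le N\|F\|_\omega$.
\end{proposition}
\begin{proof}
Let $\chi_l=\zeta(L^{-1}\log x_d-l)$. It is supported in an interval $\Sigma=(s_0,s_1)$ with $s_1=e^{2L}s_0$, and we need only consider $s_0<B$. Put
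\[
v_l=\chi_lu,\qquad b_l=b1_\Sigma+1_{\Sigma^c},\qquad\lambda_l=1+(Ls_1m(\Sigma))^{-1}.
\]
With $G=\bb Du+F$, we have $m(\partial_t+\lambda_l)v_l-\Div(\bb_lDv_l)=\Div F^l$, where
\[
F^l=\chi_lF+e_d\Big(-b\chi_l'u+\int_{x_d}^\infty\big(\chi_l'G_d-(\lambda_l-1)mv_l\big)\,ds\Big).
\]

We check that $\osc(b_l;\tau,\rho_\tau(s),I^\tau(s))\le C(L)\delta_2$ for $\tau\le1/\lambda_l$. We may assume that $I^\tau(s)$ meets $\Sigma$, so that it lies in $\Sigma^*=(s_0/3,3s_1)$. If $\theta(I^\tau(s))=\tau$, the hypothesis applies directly. Otherwise $|I^\tau(s)|=s\ge|\Sigma^*|/C$. Since $\theta(\Sigma^*)\ge\tau/L$, continuity gives an interval $I$ with $I^\tau(s)\subset I\subset\Sigma^*$ and $\tau/L\le\theta(I)\le\tau$. Apply the hypothesis to $I$, and then \eqref{chain}.

For small $\delta_2$, we may therefore rescale time and use Proposition \ref{core}. It gives $\|Dv_l\|_\omega\le N\|F^l\|_\omega$. Now $\sum_l|\chi_l'|\le N/(Lx_d)$, and $(\lambda_l-1)\int_{x_d}^\infty m|v_l|\le L^{-1}M_{x_d}(D_dv_l)$. Square, sum in $l$, and use (W1):
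\[
\|Du\|_\omega^2\le\sum_l\|Dv_l\|_\omega^2\le N\|F\|_\omega^2+NL^{-2}\sum_l\|Dv_l\|_\omega^2 .
\]
It remains to take $L$ large.
\end{proof}

\section{Equations with general leading coefficients}\label{s6}
\begin{proposition}\label{gen}
There is $\delta=\delta(d,\nu,K)>0$ such that Assumption \ref{A} $(1,\delta)$ implies $\|\cT_aF\|_\omega\le N\|F\|_\omega$.
\end{proposition}

For $d=1$ this is Proposition \ref{diag}, so let $d\ge2$. We need two lemmas on coefficients that are independent of $x'$.

\begin{lemma}\label{frozen}
Let $\tilde a(t,x_d)$ be the average of $a$ over a cube $Q'$ of side $2^{-j}$. Suppose that Assumption \ref{A} $(1,\delta)$ holds with $\delta=\delta(d,\nu,K)$ small. Then $\|\cT_{\tilde a}H\|_\omega\le N\|H\|_\omega$ whenever $H$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$.
\end{lemma}
\begin{proof}
By \eqref{dxi} and Lemma \ref{mult}, it suffices to bound $\sT_{\tilde a}(\xi)$ for $2^{j-3}\le|\xi|\le2^{j+3}$ and weights $\omega(t,x_d)$. Write $\tilde b=\tilde a_{dd}$.

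\smallskip\noindent\textbf{Step 1.} Let $k\ge\sqrt\nu\,2^{j-3}$ and $m(v_t+v)-D_d(\tilde bD_dv)+k^2v=D_dH_1+kH_0$. We claim that
\begin{equation}\label{withk}
\|D_dv\|_\omega+k\|v\|_\omega\le N(\|H_0\|_\omega+\|H_1\|_\omega).
\end{equation}
Suppose first that $v$ is supported in a strip $s_0\le x_d\le s_0+2L/k$ with $s_0\ge0$. Covering $Q'$ by cubes of side $|I|$ shows that $\osc(\tilde b;\theta(I),|I|,I)\le C\delta$ for those intervals in Assumption \ref{A} with $|I|\le C2^{-j}$. So Proposition \ref{diag} applies in two space dimensions, on the half plane $\{(y,x_d):x_d>s_0\}$, with $B=2L/k$.

We apply it to $e(y)v(t,x_d)$, where $e$ is a Schwartz function with spectrum in $[k,(1+\ep)k]$. The functions $ke$ and $e''+k^2e$ have antiderivatives of $L_2$ norm at most $\|e\|$ and $3\ep k\|e\|$, respectively. Taking $\ep$ small gives \eqref{withk}, with $N$ independent of $L$.

In general, apply this to $\zeta(kx_d/L-l)v$ and sum the squares in $l$. The commutators contribute $NL^{-1}(\|D_dv\|_\omega+k\|v\|_\omega+\|H_1\|_\omega)$, which is harmless for large $L$.

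\smallskip\noindent\textbf{Step 2.} Let $k=\Lambda|\xi|$ with $\Lambda\ge1$, and let $(\cL_{\tilde a,\xi}+k^2)v=\Div_\xi H$. Move all terms containing $\xi$ to the right side. Then \eqref{withk} gives
\[
\|D_dv\|_\omega+\Lambda\|\xi v\|_\omega\le N\big(\|H\|_\omega+\|\xi v\|_\omega+\Lambda^{-1}\|D_dv\|_\omega\big).
\]
Fixing $\Lambda$ large, we obtain $\|\nabla_\xi v\|_\omega\le N\|H\|_\omega$.

\smallskip\noindent\textbf{Step 3.} Let $\cL_{\tilde a,\xi}v_0=\Div_\xi H$, and let $v_1$ be the solution from Step 2. Then $v=v_0-v_1$ solves $\cL_{\tilde a,\xi}v=k^2v_1$. Let $w\ge0$ solve
\[
m(w_t+w)-D_d(\tilde bD_dw)+\nu|\xi|^2w=k^2|v_1| .
\]
We claim that $\varphi=(|v|-w)_+$ vanishes. On $\{\varphi>0\}$ put $\mathbf p=(\xi,\operatorname{Im}(D_dv/v))$. Since $\tilde a$ is real,
\[
\re\Big(\tilde a\nabla_\xi v\cdot\overline{\nabla_\xi(\varphi v/|v|)}\Big)=\tilde bD_d|v|\,D_d\varphi+|v|\varphi\,\tilde a\mathbf p\cdot\mathbf p\ge\tilde bD_d|v|\,D_d\varphi+\nu|\xi|^2|v|\varphi .
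\]
Test the equation for $v$ with $\varphi v/|v|$ and the equation for $w$ with $\varphi$, using Steklov averages. Take real parts and subtract. The time derivatives combine to $\frac12m\,\partial_t\varphi^2$, which integrates to zero. We get $\int m\varphi^2\le0$, proving the claim.

By \eqref{withk} and Step 2, it follows that $\|\xi v_0\|_\omega\le N\|\xi v_1\|_\omega\le N\|H\|_\omega$. Finally, apply Step 2 to $(\cL_{\tilde a,\xi}+k^2)v_0=\Div_\xi H+k^2v_0$.
\end{proof}

Let $h=2^{-i}$ with $i\ge1$. Call a dyadic interval $I\subset\bR_+$ of length $h$ and center $s_I$ \emph{admissible} if $\rho_1(s_I)\ge2h$. In this case $\tau_I:=\theta(I_{2h}(s_I))\le1$. The \emph{$h$-cells} are the rectangles $R=(l\tau_I,(l+1)\tau_I)\times I$ with $l\in\bZ$ and $I$ admissible. For $H=H(t,x_d)$ put
\[
[H]_h^2=\sum_{h\text{-cells }R}|R|\Big(\fint_R|H|^{3/2}\Big)^{4/3}\le\|H\|^2 .
\]

\begin{lemma}\label{thin}
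For each $\ep>0$ there is $C=C(d,\nu,\ep)$ with the following property. Let $\tilde a(t,x_d)$ be any measurable matrix satisfying \eqref{ell}, and let $1/4\le|\xi|\le4$. If $\cL_{\tilde a,\xi}v=\Div_\xi H$, then
\[
\|v\|\le\ep\|H\|+C\sum_{1\le i\le C}[H]_{2^{-i}} .
\]
\end{lemma}
\begin{proof}
Fix $\Lambda=\Lambda(d,\nu)$ so that $|\tilde a-\Lambda\,\mathrm{Id}|\le q\Lambda$ with $q=q(d,\nu)<1$. In Steps 1 and 2 we take $\tilde a=\Lambda\,\mathrm{Id}$.

\smallskip\noindent\textbf{Step 1:} $\|v\|\le\ep\|H\|+C(h)[H]_h$ if $h=h(\ep)$ is small.
Assume $\|v\|=1$, and let $\varphi$ solve the adjoint equation with right side $v$. Then $|\langle H,\nabla_\xi\varphi\rangle|=1$. Since $|\xi|\sim1$, any function is $\Div_\xi$ of a tangential field of comparable size. So for each $\sigma$, Lemma \ref{ode} gives $\|\nabla_\xi\hat\varphi\|+\|\hat\varphi/\varrho\|\le N\|\hat v\|$, where $\varrho=\rho_{1/|z|}$.

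Let $\chi$ equal $1$ where $\varrho\le3h$, vanish where $\varrho\ge\sqrt h$, and be affine in $\log\varrho$ in between. Then $|\chi'|\le N/(\varrho|\log h|)$. Testing with $\chi^2\hat\varphi$ gives
\begin{equation}\label{logc}
\|\chi\nabla_\xi\hat\varphi\|^2\le N\big(|\log h|^{-2}+\sqrt h\big)\|\hat v\|^2 .
\end{equation}
Put $\varphi_I=\Phi(\tau_ID_t)\varphi$ and $g=\sum_I1_I\nabla_\xi\varphi_I$, summed over admissible $I$. If $\varrho>3h$ at a point of a dyadic interval $I$ of length $h$, then $I$ is admissible and $\tau_I|\sigma|\le1$. So the transform of $\nabla_\xi\varphi-g$ vanishes where $\varrho>3h$. By \eqref{logc}, $\|\nabla_\xi\varphi-g\|\le\ep$ for small $h$.

Next, $\Lambda D_d^2\varphi_I=m(1-\partial_t)\varphi_I+\Lambda|\xi|^2\varphi_I-\Phi(\tau_ID_t)v$, and $m(I)\le\tau_I/h$. Hence
\[
\int_I\big(\|g(\cdot,s)\|+\|D_dg(\cdot,s)\|\big)\,ds\le C\big\||\nabla_\xi\varphi|+|v|\big\|_{L_2(\bR\times I)} .
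\]
On $I$, the time spectrum of $g$ lies in $\{|\sigma|\le2/\tau_I\}$. The Sobolev inequality in $x_d$ and in $t$, together with Minkowski's inequality, gives $\sum_R|R|\sup_R|g|^2\le C$. Thus $|\langle H,g\rangle|\le C[H]_h$, and Step 1 follows.

\smallskip\noindent\textbf{Step 2:} $[\nabla_\xi v]_h\le C(h)\big([H]_{h/2}+\|v\|^{1/2}\|H\|^{1/2}\big)$.
For a cell $R=J\times I$, take a standard cutoff $\chi$ equal to $1$ on $R$ and supported in $3J\times2I$. Then
\[
\cL_{\tilde a,\xi}(\chi v)=\Div_\xi(\chi H-2\Lambda vD_d\chi\,e_d)+\Lambda vD_d^2\chi-H_dD_d\chi+m\chi_tv .
\]
Here $\int_{2I}m|\chi_tv|\,dx_d\le C\sup_{2I}|v|$. An integrable function on $2I$ is a constant plus the derivative of a bounded function vanishing at both endpoints. So the right side is $\Div_\xi\tilde H$ with $|\tilde H|\le C(|H|+\sup_{2I}|v|)1_{3J\times2I}$.

By Proposition \ref{model} and (W4), $\sT_{\tilde a}(\xi)$ is bounded on $L_{3/2}$. Hence $\fint_R|\nabla_\xi v|^{3/2}\le C\fint_{3J\times2I}|\tilde H|^{3/2}$. The interval $2I$ consists of four admissible intervals $I'$ of length $h/2$, and $\tau_{I'}\le\tau_I$ for each. Also $\sup_{2I}|v|^2\le C\int_{2I}|v||\nabla_\xi v|$. Summing over $R$ and using H\"older's inequality proves Step 2.

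\smallskip\noindent\textbf{Step 3.}
If the lemma fails, there is a sequence of data $(m,\tilde a,\xi,H)$ with $\|H\|=1$, $\|v\|\ge\ep$, and $[H]_h\to0$ for every $h$. Call a bounded sequence in $L_2$ with the last property \emph{thin}. Let $\sT_0=\sT_{\Lambda\mathrm{Id}}(\xi)$. By Step 1, the tangential components of $\sT_0$ applied to a thin sequence tend to $0$ in $L_2$. By Step 2, $\sT_0$ preserves thinness, and so does multiplication by bounded matrices. Since $\|\sT_0\|\le1/\Lambda$, the series
\[
\nabla_\xi v=\sum_{i\ge0}\sT_0\big((\tilde a-\Lambda\,\mathrm{Id})\sT_0\big)^iH
\]
converges geometrically, uniformly along the sequence. The tangential components of each term tend to $0$. So $\|\xi v\|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
Let $\cL_au=\Div F$, $G=aDu+F$, and $b=a_{dd}$. For $\Lambda\ge1$,
\[
m(u_t+u)-\Lambda^2\Delta_{x'}u-D_d(bD_du)=\Div_{x'}(G'-\Lambda^2D_{x'}u)+D_d(G_d-bD_du).
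\]
Rescale $x'$ by $\Lambda$, which preserves $[\omega]_{A_2}$. For small $\delta$, \eqref{chain} and Proposition \ref{diag} give $\|D_du\|_\omega\le N(\Lambda^{-1}\|D_du\|_\omega+\Lambda\|D_{x'}u\|_\omega+\|F\|_\omega)$. Fixing $\Lambda$ large, we obtain
\begin{equation}\label{normal}
\|Du\|_\omega\le N\|D_{x'}u\|_\omega+N\|F\|_\omega .
\end{equation}

Now take $\eta$ as in Section \ref{s5}, but on $\bR^{d-1}$, and put $\eta_{j\beta}=\eta(2^jx'/A-\beta)$ with $A\ge4$. Let $\tilde a_{j\beta}$ be the average of $a$ over the cube of side $2^{-j}$ centered at $A2^{-j}\beta$. The function $v=\eta_{j\beta}\phi_ju$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Dropping subscripts, it solves
\[
\cL_{\tilde a}v=\Div\big(\eta\phi_jF+\eta\phi_j((a-\tilde a)Du)-\tilde aD\eta\,\phi_ju\big)-D\eta\cdot\phi_jG .
\]
The last term is the tangential divergence of a field with the same spectrum and norm at most $N2^{-j}\|D\eta\cdot\phi_jG\|_\omega$. By (W2), $\|D_{x'}u\|_\omega^2\le N\sum_{j,\beta}\|D_{x'}v\|_\omega^2$. So Lemma \ref{frozen} gives
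\begin{equation}\label{tang}
\|D_{x'}u\|_\omega\le N\|F\|_\omega+NA^{-1}\|Du\|_\omega+N\|\cE_3Du\|_{\ell_2(L_2(\omega))},
\end{equation}
where
\[
\cE_3g=\big(D_{x'}\cL_{\tilde a_{j\beta}}^{-1}\Div H_{j\beta}\big)_{j,\beta},\qquad H_{j\beta}=\eta_{j\beta}\phi_j((a-\tilde a_{j\beta})g).
\]
Fix $A$ large. By Lemma \ref{frozen}, $\cE_3$ has norm at most $N$ for the weight $\omega_*$. In view of (W3), \eqref{normal}, and \eqref{tang}, it remains to show that its unweighted norm tends to $0$ with $\delta$.

A dilation in $x$, with $m$ rescaled accordingly, preserves $\theta$ and Assumption \ref{A}. So in estimating one component we may take $j=0$. Let $\mathsf H(t,x_d)$ be the $L_2(dx')$ norm of $H_{0\beta}$. Integrate Lemma \ref{thin} in $\xi$ and use Minkowski's inequality. The component then has norm at most $4\ep\|H_{0\beta}\|+C\sum_{i\le C}[\mathsf H]_{2^{-i}}$.

Put $\varpi=(1+|x'/A-\beta|)^{-d}$. As in Step 3 of the proof of Proposition \ref{core}, $\mathsf H\le C\,\Gamma_1\Gamma_2$, where
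\[
\Gamma_1^2=\int(o_0^{1/4}+|a-\tilde a|^2)\varpi\,dx',\qquad\Gamma_2^2=\int\big(|[\phi_0,a]g|^2o_0^{-1/4}+|\phi_0g|^2\big)\varpi\,dx' .
\]
H\"older's inequality gives $[\mathsf H]_h\le C\sup_R(\fint_R\Gamma_1^6)^{1/6}\|\Gamma_2\|$. The function $\Gamma_1$ is bounded, and Assumption \ref{A} applies to $I_{2h}(s_I)$ for every admissible $I$. By \eqref{chain} for $\osc'$, the supremum therefore tends to $0$ with $\delta$, for fixed $h$ and uniformly in $j,\beta$.

Undo the dilations. By (W2) and Lemma \ref{comm}, the squares of $\|H_{j\beta}\|$ and of $\|\Gamma_2\|$ sum over $j,\beta$ to at most $N\|g\|^2$. Choosing first $\ep$ and then $\delta$ small completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}
Replace $t$ by $\nu\lambda t$ and $m$ by $\nu\lambda m$. The equation becomes
\begin{equation}\label{ceq}
m(u_t+cu)-\Div(aDu+F)=h,\qquad1\le c\le\nu^{-2},
\end{equation}
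where $h$ now denotes the original $f/\mu$. Assumption \ref{A} $(1,\delta)$ holds, and by \eqref{rho} we may replace $\rho$ by $\rho_1$. If $T<\infty$, extend $a$ evenly across $t=T$, $c$ by $1$, and the data by $0$. This increases the oscillations by at most an absolute factor. So for existence and for \eqref{est} we may take $T=\infty$. From now on $N=N(d,\nu,p,K)$.

\begin{lemma}\label{pw}
Let $u$ be the energy solution of \eqref{ceq}, with $F$ and $h$ bounded and compactly supported in $\Omega$. Then $|u|/\rho\le NM_tM_{x'}M_{x_d}(|Du|+|F|+\rho|h|)$.
\end{lemma}
\begin{proof}
Fix $x$ and let $r=\rho(x_d)$. If $r=x_d/2$, the bound follows from $u|_{x_d=0}=0$. Otherwise $m(I_r(x_d))=1/(2r)$. Let $\chi_2(s)=(3/2-|s-x_d|/r)_+$, so that $\int m\chi_2\ge1/(4r)$. We claim that
\begin{equation}\label{tent}
\chi_2(s)\le8\rho(s)\int m\chi_2 .
\end{equation}
This is clear if $\rho(s)\ge r\chi_2(s)/2$. If not, then $\rho(s)<s/2$, so $m(I^1(s))=1/(2\rho(s))$. Since $\chi_2\ge\chi_2(s)/2$ on $I^1(s)$, \eqref{tent} follows again.

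Let $\chi(y)=(1-|y'-x'|/r)_+\chi_2(y_d)$, and let $Q$ be the cube of side $3r$ centered at $x$. Write $\langle\cdot\rangle$ for the average with respect to $m\chi\,dy$. The trace and Poincar\'e inequalities on horizontal slices of $Q$ give $\langle|u-\fint_Qu|\rangle\le Nr\fint_Q|Du|$. Test \eqref{ceq} with $\chi$ and use \eqref{tent}:
\[
\big|\partial_t\langle u\rangle+\langle c\rangle\langle u\rangle\big|\le Nr\fint_Q(|Du|+|F|+\rho|h|).
\]
Since $\langle c\rangle\ge1$ and $\langle u\rangle\in L_2(\bR)$, $|\langle u\rangle|$ is bounded by the maximal function in $t$ of the right side. Finally, $|u(t,x)-\fint_Qu|\le NrM_{x'}M_{x_d}(Du)$.
\end{proof}

Let $X=W^1_p(\Omega,\omega)$ and $X'=W^1_{p'}(\Omega,\omega^{1-p'})$, with the norms appearing on the left of \eqref{est}. By \eqref{rho} and Fubini's theorem,
\[
\int_0^\infty m|u\varphi|\,dx_d\le N\int_0^\infty\rho(s)^{-2}\sup_{I^1(s)}|u|\,\sup_{I^1(s)}|\varphi|\,ds .
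\]
Also $\sup_{I^1(s)}|u|\le|u(s)|+2\rho(s)M_{x_d}(D_du)(s)$. Hence
\begin{equation}\label{bil}
\int_\Omega m|u\varphi|\le N\|u\|_X\|\varphi\|_{X'} .
\end{equation}

\smallskip\noindent\textbf{Step 1: the estimate for $c=1$.}
Let $F$ and $h$ be real, bounded, and compactly supported, and let $u$ be the energy solution. If $h=0$, then Proposition \ref{gen}, (W4), and Lemma \ref{pw} give \eqref{est}. Assumption \ref{A} is invariant under time reversal and transposition of $a$. So the same holds for the adjoint equation, and in both $X$ and $X'$.

For general $h$, pair $u$ with the solutions of $\cL_a^*\varphi=\Div H$. This gives $\|Du\|_{L_p(\omega)}\le N(\|F\|_{L_p(\omega)}+\|\rho h\|_{L_p(\omega)})$, and Lemma \ref{pw} yields \eqref{est}. Again the same is true for the adjoint equation in $X'$. One more duality argument, using \eqref{bil}, shows that
\begin{equation}\label{mg}
\|\cL_a^{-1}(mg)\|_X\le N\|w\|_X\qquad\text{whenever }|g|\le|w|,\ w\in X\cap\cV .
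\end{equation}

\smallskip\noindent\textbf{Step 2: measurable $c$.}
Let $u$ be the energy solution of \eqref{ceq}, and let $u_1$ be the solution with the same data and $c=1$. Then $u_2=u-u_1$ satisfies $m(\partial_t+c)u_2-\Div(aDu_2)=m(1-c)u_1$. The weak maximum principle gives $|u_2|\le w:=\cL_a^{-1}(\nu^{-2}m|u_1|)$. By \eqref{mg}, $\|w\|_X\le N\|u_1\|_X$.

We also have $\cL_au_2=m(1-c)u$, with $|u|\le|u_1|+w$. So \eqref{mg} gives $\|u_2\|_X\le N\|u_1\|_X$, which proves \eqref{est}. Approximating general data, and using \eqref{bil} to pass to the limit, we obtain a weak solution satisfying \eqref{est}.

\smallskip\noindent\textbf{Step 3: uniqueness.}
Let $u\in W^1_p(\Omega_T,\omega)$ be a weak solution with zero data, extended by $0$ for $t>T$. Given $h\in C_0^\infty(\Omega_T)$, let $\varphi$ be the energy solution of the adjoint of \eqref{ceq} with right side $h$. It belongs to $X'$ by Step 2, and it vanishes for $t$ beyond the support of $h$.

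Let $\mathcal J$ be an even mollifier in $t$ with small support, and put $\mathcal B(u,\varphi)=\int(mcu\varphi+aDu\cdot D\varphi)$. By density and \eqref{bil}, we may test the equation for $u$ with $\mathcal J\varphi$, and the equation for $\varphi$ with $\mathcal Ju$. The time derivative terms cancel on subtraction, so
\[
\int h\,\mathcal Ju=\mathcal B(\mathcal Ju,\varphi)-\mathcal B(u,\mathcal J\varphi).
\]
As $\mathcal J$ tends to the identity, the right side tends to $0$. Thus $\int hu=0$ for every $h$, and $u=0$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
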